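# The discrete Jordan curve theorem by deleting arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dufourd's discrete Jordan curve theorem says that breaking a planar hypermap along a ring of faces increases its number of components by exactly one. We give a self-contained proof of about one page. It applies one observation three times: deleting an arc of a closed trail does not disconnect a graph. The proof uses no genus theorem, planarity criterion, linear algebra or topology, and it never computes a face of the broken hypermap.

## 1. The theorem

We use the definitions of Dufourd [4] and compose permutations from right to left.

A *hypermap* $M=(D,\alpha_0,\alpha_1)$ is a finite set $D$ of *darts* with two permutations. Put
$$\varepsilon=\alpha_0^{-1},\qquad \phi=\alpha_1^{-1}\varepsilon .$$
The cycles of $\alpha_1$, $\varepsilon$ and $\phi$ are the *vertices*, *edges* and *faces*. The orbits of $\langle\alpha_0,\alpha_1\rangle$ are the *components*. Let $d,v,e,f,c$ be the numbers of darts, vertices, edges, faces and components, and let
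$$\chi=v+e+f-d .$$
The hypermap is *planar* if $\chi=2c$. It need not be connected.

A *ring of faces* is a sequence $(y_1,y_1'),\dots,(y_n,y_n')$ of $n\ge1$ pairs of distinct darts for which there are distinct edges $E_1,\dots,E_n$ and distinct faces $F_1,\dots,F_n$ with
$$y_i\in E_i\cap F_i,\qquad y_i'\in E_i\cap F_{i+1}\qquad(F_{n+1}=F_1).$$
The condition $y_i\ne y_i'$ is automatic for $n\ge2$. For $n=1$ it is necessary for the theorem. It is implicit in the word "pair" in [4] and is built into the formal statement there (see §4).

The *break* of $M$ along the ring is
$$M'=(D,\tau\alpha_0,\alpha_1),\qquad \tau=(y_n\ y_n')\cdots(y_1\ y_1').$$
This is the recursive definition of [4] written as a product. Let $c'$ be the number of components of $M'$.

**Theorem.** *For every hypermap and every ring of faces in it,*
$$\chi-c+1\ \le\ c'\ \le\ c+1 .$$
*In particular, if the hypermap is planar, then $c'=c+1$.*

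The last sentence is the main theorem of [4].

## 2. Previous proofs and what is new

Combinatorial Jordan theorems, in various models, are due to Tutte [13], Stahl [11], Vince and Little [14], and Bonnington and Little [1]. Gonthier [7] formalized the equivalence of planarity with a Jordan property of hypermaps. For the statement above, I know of three routes that do not assume the topological Jordan theorem.

**Induction on the ring** (Dufourd [4]; see also [5]). One first proves the Genus Theorem, criteria for planarity under linking and unlinking, and a criterion for disconnection. One then breaks the pairs one at a time and shows that what remains is a ring in a planar hypermap. In [4] this last step involves up to sixteen cases.

**Cut and recount.** This standard argument is the efficient form of the first route. By Serret's lemma, multiplying a permutation by a transposition either splits a cycle or merges two; see [2, §3] for the effect on hypermaps. Following the edges and faces through the $n$ transpositions gives $e'=e+n$ and $f'=f-n+2$, so $\chi'=\chi+2$. The genus inequality $\chi'\le 2c'$ of Jacques [8] then gives $c'\ge c+1$. A complete proof must also establish that inequality and the bound $c'\le c+1$.

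**Linear algebra.** For a map, one shows that the cut space is contained in the cycle space of the dual and computes both dimensions. Euler's relation makes the spaces equal, and cycle–cut duality follows; see [9]. To obtain the theorem, one must also translate hypermaps and their breaks into this language.

**What is new** here is the proof in §3, which obtains separation from a single count of arcs in a graph attached to the original hypermap.

Its ingredients are classical. Opening cells one at a time is the idea behind von Staudt's proof of Euler's formula [12, 6] and its retelling with dikes and flooded fields by Rademacher and Toeplitz [10]. Those proofs use Jordan separation to obtain Euler's formula. We argue in the other direction and start the flood from the whole ring. Because the ring closes up, it uses one more arc than a tree on the same cells would, and that arc accounts for the new component. The graph we use appears, with its arcs reversed, in a remark of Cori and Hetyei [3, §2]. I have not found this proof of the theorem in the literature.

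## 3. The proof

Graphs may have loops and parallel arcs. We write $k(H)$ for the number of components of a graph $H$, ignoring directions. Deleting an arc increases $k$ by at most one. Hence a graph with $v$ nodes and $m$ arcs has at least $v-m$ components.

### The graph

Write $[x]$ for the vertex containing the dart $x$. Let $G$ be the graph whose nodes are the vertices of $M$ and whose arcs are the darts, where
$$x\ \text{ runs from }\ [x]\ \text{ to }\ [\varepsilon x]=[\phi x].$$
The nodes record the action of $\alpha_1$ and the arcs record that of $\alpha_0$, so $k(G)=c$.

Call the $e+f$ edges and faces *cells*. An edge and a face count as different cells even if they have the same darts, so every dart lies in exactly two cells. The arc $x$ ends where the arcs $\varepsilon x$ and $\phi x$ begin, so every cell is a closed trail in $G$.

We shall delete arcs one at a time. Call a cell *intact* if none of its darts has been deleted.

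> $(*)$ *Deleting a dart of an intact cell does not change $k$.*

Indeed, the rest of the closed trail still joins the ends of that arc.

Let $R=\{y_1,y_1',\dots,y_n,y_n'\}$. These $2n$ darts are distinct.

### Step 1: $c'=k(G-R)$

Let $G'$ be the graph of $M'$, so that $k(G')=c'$. The break replaces $\varepsilon$ by $\varepsilon\tau$, which agrees with $\varepsilon$ outside $R$. Thus $G'-R=G-R$.

Write the cycle $E_i$ of $\varepsilon$ as $(y_i\,A\,y_i'\,B)$, where $A$ and $B$ are possibly empty strings of darts outside $R$. In $\varepsilon\tau$ it becomes $(y_i\,B)(y_i'\,A)$. So the darts of $R$ lie in $2n$ different edges of $M'$. By $(*)$ applied to $M'$, deleting them from $G'$ does not change $k$.

### Step 2: $k(G-R)\le c+1$

Delete $y_1,y_1',\dots,y_n,y_n'$ from $G$ in this order.

- The darts before $y_i$ lie in $E_1,\dots,E_{i-1}$, so its edge $E_i$ is intact at its turn.
- For $i<n$, the darts before $y_i'$ lie in $F_1,\dots,F_i$, so its face $F_{i+1}$ is intact at its turn.

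By $(*)$, only the last deletion can increase $k$, and it does so by at most one.

### Step 3: $k(G-R)\ge\chi-c+1$

Start from $G-R$. Mark the $2n$ cells $E_i,F_i$, which lie in one component of $M$. Also mark one cell in each of the other $c-1$ components. Both cells of every deleted dart are marked, so *every unmarked cell is intact*.

Repeat the following as long as possible:

> Choose a dart that lies in one marked and one unmarked cell. Delete the dart and mark the unmarked cell.

Each move keeps the remaining unmarked cells intact. By $(*)$, it does not change $k$.

When no move is possible, every dart of a marked cell has both of its cells marked. The set of these darts is therefore invariant under $\varepsilon$ and $\phi$, and hence under $\alpha_0=\varepsilon^{-1}$ and $\alpha_1=\varepsilon\phi^{-1}$. It meets every component, so it is all of $D$. Thus all $e+f$ cells are marked.

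Initially there were $c-1$ more marked cells than deleted darts, and each move added one of each. So $e+f-c+1$ darts have been deleted in all. The remaining graph has $v$ nodes and $d-(e+f-c+1)$ arcs, whence
$$k(G-R)\ \ge\ v-d+(e+f-c+1)\ =\ \chi-c+1 .$$

The three steps prove the theorem. $\qquad\blacksquare$

## 4. Remarks

Nothing in this section is needed for the proof.

### Why the proof is simpler

The table lists what each route must establish when written out from the definitions.

| Ingredient | Ring induction | Cut and recount | Linear algebra | §3 |
|---|---|---|---|---|
| Planarity and the ring survive a partial break | yes | no | no | no |
| Genus inequality | yes | yes | no | no |
| How faces merge and split under a break | yes | yes | no | no |
| Cut and cycle spaces and their dimensions | no | no | yes | no |

In their place, §3 has the observation $(*)$ and one greedy procedure. It needs no reduction to connected hypermaps and no separate treatment of $n=1$.

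There is also a direct comparison with cut and recount. Steps 1 and 2 have counterparts there, since that argument must also split the edges and bound $c'$ from above. Now run Step 3 without a ring, starting from $G$ with one marked cell in each component. It deletes $e+f-c$ darts and gives
$$c\ \ge\ v-d+e+f-c,$$
which is the genus inequality $\chi\le2c$. So Step 3 proves separation with the same work that proves the genus inequality alone, and the recount of faces disappears.

This is a comparison of mathematical arguments. I have not formalized the proof in Coq.

### The Coq statement is covered

In [4], an edge is stored as an open chain from a bottom dart $x_0$ to a top dart $t$, and $\alpha_0$ closes the chain by $t\mapsto x_0$. A ring entry $(x,b)$ consists of a link $x\mapsto y$ of such a chain and a Boolean $b$. In particular, $y\neq x_0$.

Removing the link and closing the two resulting chains gives $x\mapsto x_0$ and $t\mapsto y$. This replaces $\alpha_0$ by $(y\ x_0)\alpha_0$. Assign to the entry the pair $(y,x_0)$ if $b$ is true, and $(x_0,y)$ otherwise. The conditions `pre_ring0` to `pre_ring3` then give a ring in the sense of §1, and `Bl` is its break.

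The formal definition of planarity uses integer division and reads $c=\lfloor\chi/2\rfloor$. It implies $\chi\ge2c$, which is all that our two bounds require. So even the parity of $\chi$ is not needed. Our proof also covers the rings that, as noted in [4], cannot be written directly for a given hypermap term.

### The two sides of the ring

In the planar case, *one of the two new components contains every $y_i$, and the other contains every $y_i'$.*

To see this, read indices modulo $n$. Each of the closed trails $E_i$ and $F_i$ contains exactly two darts of $R$.

- From the head of $y_i'$, the trails $E_i$ and $F_{i+1}$ lead in $G-R$ to $[y_i]$ and $[y_{i+1}]$. So all the nodes $[y_i]$ and all the heads of the $y_i'$ lie in one component $P$ of $G-R$.
- From the head of $y_i$, the trails $E_i$ and $F_i$ lead in $G-R$ to $[y_i']$ and $[y_{i-1}']$. So all the nodes $[y_i']$ and all the heads of the $y_i$ lie in one component $Q$.

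Every arc of $R$ thus has one end in $P$ and the other in $Q$. Since $k(G-R)>k(G)$, we have $P\ne Q$. By Step 1, the components of $G-R$ are those of $M'$.
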